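# Annealed Self-Play Solves Imperfect-Information Games with Function Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Policy gradient agents now play imperfect-information games whose information sets could never be listed, yet the convergence theory of these methods is tabular. We prove a last-iterate guarantee with function approximation in which the number of information sets does not appear. The algorithm is REINFORCE in self-play: the two players update simultaneously, with a common step size, while their regularization is slowly weakened. We show that it follows any curve of parameters that represents the regularized equilibria, provided the curve moves in directions that on-policy play can detect. Nothing is assumed about the values of other policies. For log-linear policies, and for smooth networks with nondegenerate Fisher information along the curve, the number of games is polynomial in the depth, the inverse accuracy and the conditioning of the model. In particular, the analogues of the standard single-agent assumptions suffice in two-player zero-sum games with perfect recall. Polynomial dependence on the conditioning is unavoidable.

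## 1 Introduction

Self-play with policy gradients has become a leading approach to large games of imperfect information. It has reached expert and then superhuman play in Stratego (Perolat et al., 2022; Sokota et al., 2025), and it competes with specialized solvers on benchmarks (Rudolph et al., 2025). Liu, Farina and Ozdaglar (2025) traced its appeal to three features: it **(I)** learns from rollouts, **(II)** converges in iterates, and **(III)** uses no importance weights. They showed that all three are compatible with a proof in two-player zero-sum extensive-form games (EFGs), and left large domains for future work.

Large domains call for a fourth feature: **(IV)** the policy is a parametric function, and the cost of learning depends on that function instead of the size of the tree. Two obstacles stand in the way.

**Tables vs. networks.** Existing analyses keep separate parameters at every information set (infoset), and their bounds grow with the number of infosets. They also separate time scales. Liu, Farina and Ozdaglar use step sizes that grow with depth, which cannot be assigned freely once infosets share parameters. Kalogiannis and Farina (2025) alternate between the players. Both arguments rest on convexity in the sequence form, and a parametric family is generally not convex there.

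**Representing equilibria vs. representing all values.** The single-agent theory of function approximation usually asks the model to fit the action values of every policy it may meet. Under imperfect information this is demanding. An action value depends on a belief about the hidden history, and hence on all of the opponent's earlier behavior. One would prefer to ask only that the model can express good play.

**Contributions.** This leads to the following question.

> *Does self-play policy gradient find an equilibrium when the policy is a network that can represent equilibria, at a cost independent of the number of infosets?*

We answer yes, under an explicit condition on what the sampled games reveal about the parameters. Theorem 3.2 shows that annealed REINFORCE tracks any curve of approximate regularized equilibria whose velocity is detectable on-policy. Theorem 3.3 shows that such a curve exists under the analogues of the standard single-agent assumptions. Theorem 3.4 shows that, for linear features, it suffices that the regularized equilibria be realizable and cover the features. To our knowledge, these are the first guarantees for a policy gradient method in imperfect-information games that combine (I)–(IV).

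The main tool is a monotonicity inequality around a regularized equilibrium. It holds in the on-policy norm, throughout a neighborhood whose radius is inverse polynomial in the depth and involves no reach probability. Annealing keeps the iterates inside that neighborhood. Earlier work is discussed in Appendix A and compared in Table 1.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum over infoset-action pairs. The symbols $C$, $c$ and $O(\cdot)$ refer to universal constants, and $\tilde O$ also hides logarithms.

**Extensive-Form Games.** We consider a finite two-player zero-sum game with perfect recall, in which all chance outcomes have positive probability. A play contains at most $H$ decisions $(s_k,a_k)$ by the two players together, where $s_k$ is an infoset. It ends with payoff $u\in[-1,1]$ to Player 1. Infoset $s$ has $A_s\le A$ actions, with $A\ge2$. Its sign $\chi(s)$ is $+1$ if it belongs to Player 1 and $-1$ otherwise. The sum $\sum_k$ runs over all decisions of a play, and $\sum_{k\in i}$ over those of Player $i$.

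The exploitability of a profile $\pi=(\pi_1,\pi_2)$ is
$$\operatorname{gap}(\pi)=\max_{\pi_1'}\mathbb E_{\pi_1',\pi_2}[u]-\min_{\pi_2'}\mathbb E_{\pi_1,\pi_2'}[u].$$
If each $x(s,\cdot)$ has mean zero under $\pi(\cdot|s)$, then the terms $x(s_k,a_k)$ are martingale differences. Hence
$$\mathbb E_\pi\Big[\Big(\sum_kx(s_k,a_k)\Big)^2\Big]=\mathbb E_\pi\Big[\sum_kx(s_k,a_k)^2\Big].\tag{1}$$

**Parametric Policies.** A *network* assigns logits $z_\theta(s,a)$ that are $C^2$ in $\theta\in\mathbb R^n$, and $\pi_\theta(\cdot|s)$ is their softmax. Parameters may be shared across infosets and across players. We assume
$$|\nabla z_\theta(s,a)|\le G,\qquad\|\nabla^2z_\theta(s,a)\|_{\rm op}\le L,$$
with $G\ge1$. Log-linear policies have $L=0$. The on-policy Fisher matrix and its seminorm are
$$F(\theta)=\mathbb E_{\pi_\theta}\Big[\sum_k\nabla\log\pi_\theta(a_k|s_k)\,\nabla\log\pi_\theta(a_k|s_k)^\top\Big],\qquad\|v\|_\theta^2=v^\top F(\theta)v.$$
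Note that $\|v\|_\theta\le\sqrt HG|v|$.

**Regularized Values.** Fix $\lambda\in\{0,1\}$. For a fully mixed profile $\pi$, let
$$\psi_s(\pi)=\mathrm{KL}\big(\pi(\cdot|s)\,\|\,\mathrm{unif}\big)+\lambda\,\mathrm{KL}\big(\mathrm{unif}\,\|\,\pi(\cdot|s)\big).$$
The choice $\lambda=0$ is entropy regularization, and $\lambda=1$ adds a log-barrier. At inverse temperature $\beta\ge0$, the regularized return and objective are
$$R^\pi_\beta=\beta u-\sum_k\chi(s_k)\psi_{s_k}(\pi),\qquad J_\beta(\pi)=\mathbb E_\pi[R^\pi_\beta].$$
Up to scaling, $J_\beta$ is the *bidilated* objective of Liu, Farina and Ozdaglar (2025). The advantage, from Player 1's viewpoint, is
$$\operatorname{Adv}(s,a)=\mathbb E_\pi[R^\pi_\beta\mid s,a]-\mathbb E_\pi[R^\pi_\beta\mid s].$$
The gradient of $\psi_s$ in the action probabilities, centered under $\pi(\cdot|s)$, is
$$d(s,a)=\log\pi(a|s)-\sum_b\pi(b|s)\log\pi(b|s)+\lambda-\frac{\lambda}{A_s\,\pi(a|s)}.$$

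**Residuals and Equilibrium.** The *residual* of $\pi$ at $\beta$ is
$$\operatorname{Res}(s,a)=\chi(s)\operatorname{Adv}(s,a)-d(s,a).$$
It has mean zero under $\pi(\cdot|s)$. We call $\pi$ a *$\beta$-equilibrium* if its residual vanishes. The uniform profile is a $0$-equilibrium. Fix a final inverse temperature $\bar\beta\ge1$, and put $\Psi_*=2\log(8A^2H(1+\bar\beta))$.

**Lemma 2.1.** *Let $\pi$ be fully mixed and $0\le\beta\le\bar\beta$.*

*(a) Suppose $\psi_s(\pi)\le\Psi$ for all $s$, where $\Psi\ge1+\log A$. Then*
$$\beta\operatorname{gap}(\pi)\le4H\Psi+2\max_{i,\pi_i'}\mathbb E_{\pi_i',\pi_{-i}}\Big[\sum_{k\in i}\operatorname{Res}(s_k,a_k)\Big].$$

*(b) Suppose $|\operatorname{Res}|_\infty\le1$. Then $\psi_s(\pi)\le\Psi_*$ for all $s$, and $\beta\operatorname{gap}(\pi)\le6H\Psi_*$. If $\lambda=1$, every action has probability at least $1/(3A(\bar\beta+H\Psi_*))$.*

The proof is in Appendix B. For a target accuracy $\epsilon\le1$, we always take $\bar\beta=\tilde O(H/\epsilon)$ such that $7H\Psi_*\le\epsilon\bar\beta$.

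## 3 Annealed Self-Play (ASP)

ASP is REINFORCE (Williams, 1992) on the regularized return, with a temperature that falls over time.

> **Algorithm 1: Annealed Self-Play (ASP)**
>
> 1. Choose $\theta_0$ so that $\pi_{\theta_0}$ is uniform. Let $\beta_t=\bar\beta t/N$.
> 2. For $t=0,\dots,N-1$, sample one play from $\pi=\pi_{\theta_t}$ and set
> $$\hat g_t=R^\pi_{\beta_t}\sum_k\chi(s_k)\nabla_\theta\log\pi(a_k|s_k)-\sum_k\nabla_\theta\psi_{s_k}(\pi),\qquad\theta_{t+1}=\theta_t+\eta_t\hat g_t.$$
> 3. Return $\pi_{\theta_N}$.

The method has no critic, averaging, optimism or importance weights. Write $g_\beta(\theta)$ for the mean of the estimator. It is the gradient of $J_\beta$ through Player 1's policy, minus the gradient through Player 2's policy. Conditioning on $(s,a)$ gives
$$g_\beta(\theta)=\mathbb E_{\pi_\theta}\Big[\sum_k\operatorname{Res}(s_k,a_k)\nabla\log\pi_\theta(a_k|s_k)\Big].\tag{2}$$

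Our hypothesis concerns a single curve in parameter space.

**Definition 3.1 (Equilibrium curve).** Let $B\ge1$, $\delta\ge0$ and $\Psi\ge1+\log A$. A Lipschitz map $\vartheta:[0,\bar\beta]\to\mathbb R^n$ with $\vartheta(0)=\theta_0$ is a *$(B,\delta,\Psi)$-curve* if it has two properties.

- **Representation.** For every $\beta$, the residual at $\beta$ of $\pi=\pi_{\vartheta(\beta)}$ satisfies $\mathbb E_\pi[\sum_k\operatorname{Res}(s_k,a_k)^2]\le\delta^2$. Moreover, $\psi_s(\pi)\le\Psi$ for all $s$.
- **Detectability.** For almost every $\beta$ and all $v$, we have $|\langle\vartheta'(\beta),v\rangle|\le B\|v\|_{\vartheta(\beta)}$.

The bound on $\psi_s$ is automatic when $\lambda=0$, and otherwise Lemma 2.1(b) can supply it. Detectability says that $\vartheta'$ lies in the range of $F$ and that $\vartheta'^\top F^+\vartheta'\le B^2$. It constrains only the direction in which the curve moves, so $F$ may be singular.

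**Theorem 3.2 (Informal).** *Suppose a $(B,\delta,\Psi)$-curve exists. There is a quantity $P$ such that, if $\delta\le1/P$ and $N\ge P\log(2/p)$, then ASP with suitable step sizes satisfies*
$$\operatorname{gap}(\pi_{\theta_t})\le\operatorname{gap}(\pi_{\vartheta(\beta_t)})+1/\bar\beta\qquad\text{for all }t\le N$$
*with probability at least $1-p$. One can take:*

1. *$P=\operatorname{poly}(H,\Psi,G,B,\bar\beta)$ for log-linear policies;*
2. *$P=\operatorname{poly}(H,\Psi,G,L,B,\bar\beta,1/\mu)$ for any network with $F\succeq\mu I$ on the curve;*
3. *$P=\operatorname{poly}(H,\Psi,G,L,B,\bar\beta)\cdot\exp\big(LB\operatorname{poly}(H,\Psi,\bar\beta)\big)$ for any network.*

The formal statement is Theorem 4.4. Neither the number of infosets nor the number of parameters enters $P$, and $G$ and $L$ need only be valid near the curve. If the residuals on the curve are at most $1$ in absolute value, Lemma 2.1 shows that the last iterate has exploitability at most $\epsilon$. Item 3 is also polynomial when $L$ is small enough, which is the regime of sufficiently wide networks near initialization (C. Liu et al., 2020).

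The next two theorems produce the curve from more familiar assumptions. Both are proved in Appendix D.

Single-agent guarantees for general parametrizations assume a nondegenerate Fisher matrix and a small *compatible approximation error* at every $\theta$ (Y. Liu et al., 2020; Fatkhullin et al., 2023). In our setting, that error is what remains after the on-policy least-squares fit of the residual by the score:
$$\operatorname{err}(s,a)=\operatorname{Res}(s,a)-\big\langle F(\theta)^{-1}g_\beta(\theta),\nabla\log\pi_\theta(a|s)\big\rangle.$$
We need such assumptions only at stationary points.

**Theorem 3.3 (General networks).** *Suppose that whenever $\beta\le\bar\beta$ and $g_\beta(\theta)=0$,*
$$F(\theta)\succeq\mu I,\qquad\mathbb E_{\pi_\theta}\Big[\sum_k\operatorname{err}(s_k,a_k)^2\Big]\le\delta^2,\qquad|\operatorname{err}|_\infty\le1.$$
*There is $P=\operatorname{poly}(H,\log A,G,L,1/\mu,1/\epsilon)$ such that, if $\delta\le1/P$, then ASP returns a profile of exploitability at most $\epsilon$ after $P\log(2/p)$ games, with probability at least $1-p$.*

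For linear features, no assumption about other stationary points is needed.

**Theorem 3.4 (Linear features).** *Let $z_\theta(s,a)=\langle\theta,\phi(s,a)\rangle$ with $|\phi|\le1$. Suppose that for each $\beta\le\bar\beta$, some parameter $\vartheta(\beta)$ gives a $\beta$-equilibrium and has $F(\vartheta(\beta))\succeq\mu I$. Then ASP returns a profile of exploitability at most $\epsilon$ after $\operatorname{poly}(H,\log A,1/\mu,1/\epsilon)\log(2/p)$ games, with probability at least $1-p$.*

## 4 Analysis

Section 4.1 expands the objective around a reference profile. Section 4.2 shows that the exact gradient points back toward an approximate equilibrium. Section 4.3 adds sampling noise and the motion of the equilibrium.

### 4.1 Basic Properties

Fix $\beta$ and a fully mixed profile $\pi^\circ$. A circle marks quantities computed at $\pi^\circ$, and $\mathbb E^\circ$ is expectation under $\pi^\circ$. Let $D_s(\pi)$ be the Bregman divergence of $\psi_s$ from $\pi^\circ(\cdot|s)$ to $\pi(\cdot|s)$, and define
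$$Z=R^\circ-\sum_k\operatorname{Adv}^\circ(s_k,a_k).$$

**Lemma 4.1.** *For every fully mixed $\pi$,*
$$J_\beta(\pi)=\mathbb E_\pi\Big[Z-\sum_k\chi(s_k)D_{s_k}(\pi)+\sum_k\chi(s_k)\operatorname{Res}^\circ(s_k,a_k)\Big].\tag{3}$$
*Moreover, for all strategies $\pi_1$ and $\pi_2$,*
$$\mathbb E_{\pi_1,\pi_2^\circ}[Z]=\mathbb E_{\pi_1^\circ,\pi_2}[Z]=J_\beta(\pi^\circ).\tag{4}$$

The proof is in Appendix B. By (4), neither player alone can change the mean of $Z$. This is where perfect recall is used.

### 4.2 Monotonicity with Exact Gradients

Assume now that $\beta\le\bar\beta$ and that $\pi^\circ$ has the representation property of Definition 3.1. Put
$$\Lambda=\bar\beta+H\Psi,\qquad K=C_0H^2\Lambda,$$
where $C_0$ is a large universal constant. Then $|R^\circ|\le\Lambda$ and $|Z|\le3H\Lambda$.

For a function $x(s,a)$, let $\bar x$ be its version centered under $\pi^\circ(\cdot|s)$. Define
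$$w(s,a)=\pi^\circ(a|s)+\frac\lambda{A_s},\qquad V_x(s)=\sum_aw(s,a)\bar x(s,a)^2,\qquad\|x\|^2=\mathbb E^\circ\Big[\sum_kV_x(s_k)\Big].$$
Let $\pi^y(a|s)\propto\pi^\circ(a|s)e^{y(s,a)}$. The gradient field at $\pi^y$, paired with a logit direction $x$, is
$$\mathcal G(y;x)=\frac{d}{d\tau}\Big|_{\tau=0}\Big[J_\beta(\pi_1^{y+\tau x},\pi_2^y)-J_\beta(\pi_1^y,\pi_2^{y+\tau x})\Big].$$
It is linear in $x$. Split it as $\mathcal G=\mathcal G_0+\mathcal G_1$, where $\mathcal G_1$ is the contribution of the last sum in (3).

**Lemma 4.2 (Local monotonicity).** *If $|y|_\infty\le1/K$, then for every $x$,*
$$\mathcal G_0(y;y)\le-\tfrac12\|y\|^2,\qquad|\mathcal G_0(y;x)|\le K\|y\|\|x\|,\qquad|\mathcal G_1(y;x)|\le C\delta\|x\|.$$

The proof is in Appendix C. The contribution of $Z$ vanishes to first order by (4), and to second order because the game is zero-sum. What remains is $O(H^2\Lambda|y|_\infty\|y\|^2)$. Since this is measured in the same on-policy norm as the gain from regularization, rare infosets cost nothing extra.

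**Lemma 4.3.** *Suppose $\pi^\circ=\pi_\vartheta$ and $|\Delta|\le1/(KG)$. Then*
$$\langle g_\beta(\vartheta+\Delta),\Delta\rangle\le-\tfrac18\|\Delta\|_\vartheta^2+C\big(HK^2L^2|\Delta|^4+\delta^2\big).$$
*The part of $g_\beta$ that comes from $\mathcal G_0$ satisfies the same bound without the term $\delta^2$. The estimator at $\vartheta+\Delta$ has norm at most $\Gamma:=6HG\Lambda$.*

*Proof.* Let
$$y=z_{\vartheta+\Delta}-z_\vartheta,\qquad x=\langle\nabla z_{\vartheta+\Delta},\Delta\rangle,\qquad x^\circ=\langle\nabla z_\vartheta,\Delta\rangle.$$
Then $|y|_\infty\le1/K$. By Taylor's theorem, $x$ and $x^\circ$ are uniformly within $L|\Delta|^2/2$ of $y$. Since $\|e\|^2\le8H|e|_\infty^2$ for every $e$, both $\|x-y\|$ and $\|x^\circ-y\|$ are at most $E:=\sqrt{2H}L|\Delta|^2$. Lemma 4.2 gives
$$\begin{aligned}\langle g_\beta(\vartheta+\Delta),\Delta\rangle&=\mathcal G_0(y;y)+\mathcal G_0(y;x-y)+\mathcal G_1(y;x)\\&\le-\tfrac12\|y\|^2+KE\|y\|+C\delta(\|y\|+E)\\&\le-\tfrac14\|y\|^2+C(K^2E^2+\delta^2).\end{aligned}$$
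Because $w\ge\pi^\circ$, we have $\|y\|^2\ge\frac12\|x^\circ\|^2-E^2\ge\frac12\|\Delta\|_\vartheta^2-E^2$. This proves the first claim, and omitting $\mathcal G_1$ proves the second.

For the third, log-probabilities move by at most $2/K\le1$. Hence $\psi_s(\pi^y)\le\Psi+\log A+1\le2\Psi$, and the return is at most $2\Lambda$ in absolute value. Each score has norm at most $2G$. Finally,
$$|\nabla_\theta\psi_s|\le G\sum_a\pi^y(a|s)|d(s,a)|\le G(2\log A+2)\le2G\Psi.$$
Summing over at most $H$ decisions gives the bound $\Gamma$. ∎

### 4.3 Convergence with Stochastic Feedback

**Theorem 4.4 (Formal version of Theorem 3.2).** *There are universal constants $C_1,C_2,c>0$ with the following property. Let $\vartheta$ be a $(B,\delta,\Psi)$-curve, and choose $\kappa$ and $r$ by one of two rules.*

- *(a) For any network, $\kappa=\max\{1/\bar\beta,\ C_1\sqrt HKLB\}$ and $r=1/(KG+L)$.*
- *(b) If $F\succeq\mu I$ on the curve, $\kappa=1/\bar\beta$ and $r=\min\{1/(KG+L),\ c\sqrt\mu/(\sqrt HKL)\}$.*

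*Set*
$$r_t=re^{-\kappa(\bar\beta-\beta_t)},\qquad\eta_t=\frac{256B^2\bar\beta}{N\kappa r_t^2}.$$
*Suppose that*
$$\delta\le\frac{c\,r_0^2}{B\bar\beta},\qquad N\ge\frac{C_2(B\bar\beta)^4\Gamma^2}{r_0^6}\log\frac2p.$$
*Then, with probability at least $1-p$, every $t\le N$ satisfies*
$$|\theta_t-\vartheta(\beta_t)|\le r_t,\qquad\operatorname{gap}(\pi_{\theta_t})\le\operatorname{gap}(\pi_{\vartheta(\beta_t)})+1/\bar\beta.$$

*Proof.* Put $h=\bar\beta/N$, $\vartheta_t=\vartheta(\beta_t)$, $\Delta_t=\theta_t-\vartheta_t$ and $v_t=\vartheta_{t+1}-\vartheta_t$.

*Step 1: motion of the curve.* Detectability with $v=\vartheta'$ gives $|\vartheta'|\le M:=\sqrt HGB$. The bound on $N$ gives $2HGMh\le1$.

Let $\theta'=\vartheta(b)$ for some $b\in[\beta_t,\beta_{t+1}]$, so that $|\theta'-\vartheta_t|\le Mh$. The likelihood ratio of any play between $\pi_{\theta'}$ and $\pi_{\vartheta_t}$ is at most $e$. The logit gradients at the two points differ by at most $LMh$. Now $\|v\|_{\theta'}^2$ is an expected sum of variances of $\langle\nabla z_{\theta'},v\rangle$. Bound each variance by the second moment about the mean used at $\vartheta_t$, and apply Minkowski's inequality. This gives
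$$\|v\|_{\theta'}\le2\|v\|_{\vartheta_t}+\sqrt HLMh|v|.$$
Integrating the detectability condition over $b$, we obtain
$$|\langle v_t,\Delta_t\rangle|\le hB\big(2\|\Delta_t\|_{\vartheta_t}+\sqrt HLMh|\Delta_t|\big).\tag{5}$$

*Step 2: one iteration.* Suppose $|\Delta_t|\le r_t$. Let
$$\xi_t=2\eta_t\langle\hat g_t-g_{\beta_t}(\theta_t),\Delta_t\rangle,\qquad\bar\eta=\frac{256(B\bar\beta)^2}{Nr_0^2},$$
and note that $\bar\eta\ge\max\{\eta_t,Bh\}$. Expand the square of $\Delta_{t+1}=\Delta_t+\eta_t\hat g_t-v_t$. Lemma 4.3 and (5) give
$$\begin{aligned}|\Delta_{t+1}|^2-|\Delta_t|^2\le{}&\xi_t-\tfrac{\eta_t}4\|\Delta_t\|_{\vartheta_t}^2+4hB\|\Delta_t\|_{\vartheta_t}\\&+C\eta_tHK^2L^2|\Delta_t|^4+C\eta_t\delta^2+3\bar\eta^2\Gamma^2.\end{aligned}$$
The last term collects $2\eta_t^2\Gamma^2$, $2M^2h^2$ and the remainder in (5), using $Lr\le1$. We bound the three preceding terms in turn.

- By Young's inequality and the choice of $\eta_t$,
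$$4hB\|\Delta_t\|_{\vartheta_t}\le\tfrac{\eta_t}8\|\Delta_t\|_{\vartheta_t}^2+\frac{32h^2B^2}{\eta_t}=\tfrac{\eta_t}8\|\Delta_t\|_{\vartheta_t}^2+\tfrac18\kappa hr_t^2.$$
- Under rule (a), the quartic term is at most $256\,ChB^2HK^2L^2r_t^2/\kappa\le\frac18\kappa hr_t^2$. Under rule (b), it is at most $\frac{\eta_t}8\mu|\Delta_t|^2\le\frac{\eta_t}8\|\Delta_t\|_{\vartheta_t}^2$.
- Since $\delta\le c\kappa r_t^2/B$, we have $C\eta_t\delta^2\le\frac18\kappa hr_t^2$.

Under either rule, therefore,
$$|\Delta_{t+1}|^2-|\Delta_t|^2\le\xi_t+\tfrac38\kappa hr_t^2+3\bar\eta^2\Gamma^2.\tag{6}$$

*Step 3: summation.* Replace $\xi_t$ by zero from the first time that $|\Delta_t|>r_t$. The resulting martingale differences are bounded by $4\eta_t\Gamma r_t\le4\bar\eta\Gamma r_0$. By the maximal Azuma–Hoeffding inequality, with probability at least $1-p$ all their partial sums are at most
$$4\bar\eta\Gamma r_0\sqrt{2N\log(1/p)}\le r_0^2/4.$$
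The bound on $N$ also gives $3N\bar\eta^2\Gamma^2\le r_0^2/4$. Comparison with an integral gives $\sum_{\tau\le t}\kappa hr_\tau^2\le r_{t+1}^2/2$.

We have $\Delta_0=0$. If $|\Delta_\tau|\le r_\tau$ for all $\tau\le t$, then summing (6) on the above event yields
$$|\Delta_{t+1}|^2\le\tfrac3{16}r_{t+1}^2+\tfrac12r_0^2\le r_{t+1}^2.$$
The first conclusion follows by induction.

*Step 4: exploitability.* At every infoset, $\pi_{\theta_t}$ and $\pi_{\vartheta_t}$ are within total variation distance $2Gr$. Against any fixed opponent, the expected payoffs therefore differ by at most $4HGr$. The two gaps differ by at most $8HGr\le8H/K\le1/\bar\beta$. ∎

**Remark 4.5 (Redundant parameters).** Under rule (b), the curve can be replaced by closed sets $\mathcal M_\beta$ of parameters with the representation property, where $\theta_0\in\mathcal M_0$. Two conditions are needed. First, each point of $\mathcal M_\beta$ lies within $B\sqrt\mu\,|\beta'-\beta|$ of $\mathcal M_{\beta'}$. Second, $\|\theta-\vartheta\|_\vartheta^2\ge\mu|\theta-\vartheta|^2$ whenever $\vartheta$ is a nearest point of $\mathcal M_\beta$ to $\theta$ and $|\theta-\vartheta|\le r$.

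In the proof, let $\vartheta_t$ be a nearest point to $\theta_t$, and let $v_t$ lead from it to a nearest point of $\mathcal M_{\beta_{t+1}}$. Then $|\langle v_t,\Delta_t\rangle|\le hB\|\Delta_t\|_{\vartheta_t}$ replaces (5), and Steps 2–4 go through. So nondegeneracy is needed only transversally to the set of representing parameters.

## 5 Examples

Throughout this section, $\lambda=1$ and $\Lambda=\bar\beta+H\Psi_*$.

**Abstractions with imperfect recall.** Partition the infosets into classes, each with one acting player and one action set. Use one logit per class and action, with the logits of each class summing to zero. If every class has at least $\nu$ expected visits, then
$$v^\top Fv\ge\nu\,\min_{s,a}\pi(a|s)\,|v|^2.$$
At a $\beta$-equilibrium, Lemma 2.1 thus gives $\mu\ge\nu/(3A\Lambda)$.

Suppose the $\beta$-equilibria are constant on classes and visit each class at least $\nu$ times in expectation. By Theorem 3.4, ASP solves the *original* game in $\operatorname{poly}(H,A,1/\nu,1/\epsilon)\log(2/p)$ plays. The abstraction may forget arbitrarily much, and it need not preserve the values of other profiles.

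**Exponentially large games.** Consider a match of many hands, in which each hand is an imperfect-information game with at most $D$ decisions. The rules of a hand depend on a public state. This state is redrawn before each hand from a law that may depend on the play of the previous hand, and that gives each state probability at least $\nu_0$. The payoff is the average over hands. The number of infosets is exponential in the length of the match.

Form classes by keeping only the hand number, the public state and the infoset within the hand. For a profile that is constant on classes, earlier hands affect neither the belief about the current hand nor the future return. Its residual is therefore constant on classes. By (2), each coordinate of $g_\beta$ is a positive multiple of the corresponding residual. So every stationary point is a $\beta$-equilibrium.

Such a point visits each class with probability at least $\nu_0c_0(3A\Lambda)^{-D}$, where $c_0$ is the least probability of a sequence of chance moves within a hand. Theorem 3.3 applies with $\delta=0$. For fixed $D$, the cost is polynomial in the length of the match. Special-purpose methods also solve this game, but the example shows that the hypotheses can hold with polynomial constants in an exponentially large tree.

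A match of one hand is an arbitrary finite game with tabular policies. Hence ASP converges in the last iterate on every such game with one step size for all infosets. In that case the bound is exponential in the depth.

**Dependence on $B$ is necessary.** Take a single decision with $A$ actions. One unknown action pays $1$ and the others pay $0$. Any algorithm needs $\Omega(A)$ plays to reach exploitability $1/4$ with probability $3/4$, since it must identify that action.

With tabular logits, $H=G=1$, $L=\delta=0$ and $\bar\beta,\Psi=O(\log A)$. The proof of Theorem 3.4 gives a curve with $B=\tilde O(A^{3/2})$. So any bound that is polynomial in the other parameters must grow at least as $B^{2/3-o(1)}$.

## 6 Conclusions and Future Work

Properties (I)–(IV) can hold together, and plain annealed self-play achieves them. The sufficient condition is that the network represents the regularized equilibria along a curve whose motion is detectable from on-policy games.

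The result has limits. We do not claim that any deployed network satisfies the hypotheses, and $B$ or $1/\mu$ can be exponentially large when an important line of play is rarely visited. The exponents are large: for log-linear policies with $G=1$ and $\Psi=\Psi_*$, our bound is $\tilde O(B^4H^{26}/\epsilon^{12})$. The analysis also needs both players' regularizers in the return, so it does not cover PPO with a purely local entropy bonus. It would be valuable to find exploration schemes that reduce $B$ without destroying representability, and to decide whether the exponential factor in item 3 of Theorem 3.2 is necessary.

# Supplementary Material

## A Related Work

**Convergence in EFGs.** Regularizing the return goes back to Perolat et al. (2021) and Sokota et al. (2023). Liu, Farina and Ozdaglar (2025) introduced the bidilated formulation and proved best-iterate convergence for their tabular algorithm QFR. Kalogiannis and Farina (2025) proved last-iterate convergence for alternating tabular updates. Sokota et al. (2025) anneal both regularization and step size in practice, and report that overly fast annealing often leaves the policy easy to exploit. Their update differs from ASP.

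**Function approximation.** The bounds for regression CFR and Deep CFR concern average strategies and grow with the number of infosets (Waugh et al., 2015; Brown et al., 2019). C. Zhao et al. (2025) bound regret under a linear reward model. Lanctot et al. (2012) analyze CFR on a restricted class of imperfect-recall abstractions. Policy gradient results for Markov games assume an observed state (Daskalakis et al., 2020; Zeng et al., 2022; Y. Zhao et al., 2022). Results on hidden convex-concave games need the parameters to move the hidden variables in every direction (Flokas et al., 2021; Sakos et al., 2023; Patel and Vlatakis-Gkaragkounis, 2025). In an EFG, that would take at least one parameter per infoset.

| Method | Policy | Guarantee | Bound free of infoset count |
|---|---|---|---|
| Regression CFR, Deep CFR | parametric | average | no |
| QFR | tabular | best iterate | no |
| Kalogiannis and Farina | tabular | last iterate | no |
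| **ASP (this paper)** | parametric | last iterate | yes, given an equilibrium curve |

*Table 1: Guarantees in two-player zero-sum EFGs.*

**Borrowed ideas.** Following regularized equilibria from high temperature is due to McKelvey and Palfrey (1995) and Turocy (2005). Gemp et al. (2022) use it with stochastic gradients. Local stability of simultaneous gradient play at a realizable equilibrium, including manifolds of equilibria, appears in the theory of GANs (Nagarajan and Kolter, 2017; Mescheder et al., 2018). Detectability is a source condition in the sense of inverse problems (Hanke et al., 1995). Identity (4) is a form of the performance difference lemma (Kakade and Langford, 2002). The log-barrier and the use of compatible approximation error follow Agarwal et al. (2021). Our contribution is the size-free inequality of Lemma 4.2 and the global guarantees derived from it.

## B Proofs of Lemmas 4.1 and 2.1

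**Proof of Lemma 4.1.** By the definition of the Bregman divergence,
$$\psi_s(\pi)=\psi_s(\pi^\circ)+\sum_a\pi(a|s)d^\circ(s,a)+D_s(\pi).$$
Inside $\mathbb E_\pi$, the middle term at $s_k$ may be replaced by $d^\circ(s_k,a_k)$. Substituting $\chi d^\circ=\operatorname{Adv}^\circ-\chi\operatorname{Res}^\circ$ gives (3).

For (4), let $\pi_1^{(j)}$ follow $\pi_1$ for Player 1's first $j$ decisions and follow $\pi_1^\circ$ afterwards. By perfect recall this is a behavioral strategy. Also by perfect recall, the conditional law of the history at an infoset of Player 1 does not depend on Player 1's strategy. Hence
$$\mathbb E_{\pi_1^{(j)},\pi_2^\circ}[R^\circ]-\mathbb E_{\pi_1^{(j-1)},\pi_2^\circ}[R^\circ]$$
equals the expectation under $(\pi_1,\pi_2^\circ)$ of $\operatorname{Adv}^\circ$ at Player 1's $j$-th decision, taken as zero if there is none. Summing over $j$ gives
$$\mathbb E_{\pi_1,\pi_2^\circ}[R^\circ]=J_\beta(\pi^\circ)+\mathbb E_{\pi_1,\pi_2^\circ}\Big[\sum_{k\in1}\operatorname{Adv}^\circ(s_k,a_k)\Big].\tag{7}$$
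Player 2's advantage terms have mean zero under $\pi_2^\circ$. This proves (4) for Player 1, and the other case is symmetric. ∎

**Proof of Lemma 2.1.** The formula for $d$ gives
$$d(s,a)\le1+\log A-\frac\lambda{A_s\pi(a|s)}.\tag{8}$$

(a) Apply (7) with $\pi^\circ=\pi$. At Player 1's infosets, $\operatorname{Adv}=d+\operatorname{Res}\le\Psi+\operatorname{Res}$. Also $\beta u\le R^\pi_\beta+H\Psi$. So for every $\pi_1'$,
$$\beta\,\mathbb E_{\pi_1',\pi_2}[u]\le J_\beta(\pi)+2H\Psi+\mathbb E_{\pi_1',\pi_2}\Big[\sum_{k\in1}\operatorname{Res}(s_k,a_k)\Big].$$
Subtract the symmetric lower bound for deviations of Player 2.

(b) For $\lambda=0$, we have $\psi_s\le\log A\le\Psi_*$. For $\lambda=1$, put $x=\max_s\psi_s(\pi)$ and $b=\log A+2+2\beta$. Since $|\operatorname{Adv}|\le2(\beta+Hx)$ and $|\operatorname{Res}|\le1$, inequality (8) gives
$$\frac1{A_s\pi(a|s)}\le b+2Hx.$$
Therefore
$$x\le\log A+\log(b+2Hx)\le\log(4AHb)+x/2.$$
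As $b\le2A(1+\bar\beta)$, this gives $x\le\Psi_*$. The probability bound follows from $b+2Hx\le3(\bar\beta+H\Psi_*)$. The bound on the gap follows from (a). ∎

## C Proof of Lemma 4.2

**Proof sketch.** We write the field exactly, use (4) to expose a cancellation in its payoff part, and bound the remainder by on-policy second moments.

Adding a constant to $x$ or $y$ at an infoset changes nothing, so assume both are centered under $\pi^\circ$. Then $m:=|y|_\infty\le2/K$, and $Hm$ is as small as we wish. Write $\mathbb E^y$ for expectation under $\pi^y$.

*Step 1: estimates at one infoset.* Define
$$f=\log(\pi^y/\pi^\circ),\qquad j^x(s,a)=x(s,a)-\sum_b\pi^y(b|s)x(s,b).$$
We have $V_y\le2m^2$ and $f=y-\log\sum_b\pi^\circ(b|s)e^{y(s,b)}$. By Jensen's inequality and $e^y\le1+y+y^2$, the subtracted term lies in $[0,V_y]$. By Cauchy–Schwarz,
$$\Big|\sum_b\pi^yx\Big|=\Big|\sum_b\pi^\circ(e^f-1)x\Big|\le C\sqrt{V_yV_x}.$$
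Consequently,
$$f=y+O(V_y),\qquad j^y=y+O(V_y),\qquad\sum_awf^2\le CV_y,\qquad\sum_aw(j^x)^2\le CV_x.\tag{9}$$

The Bregman divergence and its derivative in the logit direction $x$ are
$$D_s=\sum_a\Big[\pi^\circ(fe^f-e^f+1)+\frac\lambda{A_s}(e^f-1-f)\Big],\qquad\dot D_s^x=\sum_a\Big[\pi^yf+\frac\lambda{A_s}(e^f-1)\Big]j^x.$$
The last bracket equals $(1+O(m))wf$. Together with (9) and $\sqrt{V_y}\le\sqrt2m$, this gives
$$0\le D_s\le CV_y,\qquad\dot D_s^y=(1+O(m))V_y,\qquad|\dot D_s^x|\le C\sqrt{V_yV_x}.\tag{10}$$

*Step 2: estimates along a play.* Let $\ell_i$, $X_i^x$ and $Y_i$ be the sums of $f$, $j^x$ and $y$ over Player $i$'s decisions. Put
$$S=|Y_1|+|Y_2|,\qquad W=\sum_kV_y(s_k).$$
Then $S\le Hm$ and $W\le Hm$. The likelihood ratio of $\pi^y$ to $\pi^\circ$ is $e^{\ell_1+\ell_2}=1+O(Hm)$. By (9),
$$X_i^y=Y_i+O(W),\qquad1-e^{-\ell_i}=Y_i+O(S^2+W).\tag{11}$$
Apply (1) under $\pi^\circ$ to $Y_i$, and under $\pi^y$ to $X_i^x$. Changing measure where needed, we get
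$$\mathbb E^y[S^2+W]\le C\|y\|^2,\qquad\mathbb E^y[(X_i^x)^2]\le C\|x\|^2.\tag{12}$$

*Step 3: an exact expression.* By (4), $\mathbb E_{\pi_1^{y+\tau x},\pi_2^\circ}[Z]$ does not depend on $\tau$. Differentiating at $\tau=0$ gives $\mathbb E^y[e^{-\ell_2}ZX_1^x]=0$. Symmetrically, $\mathbb E^y[e^{-\ell_1}ZX_2^x]=0$. Differentiating (3) and subtracting these zero terms yields
$$\begin{aligned}\mathcal G_0(y;x)={}&\mathbb E^y\Big[Z\big((1-e^{-\ell_2})X_1^x-(1-e^{-\ell_1})X_2^x\big)\Big]\\&-\mathbb E^y\Big[(X_1^x-X_2^x)\sum_k\chi(s_k)D_{s_k}\Big]-\mathbb E^y\Big[\sum_k\dot D^x_{s_k}\Big].\end{aligned}\tag{13}$$

*Step 4: the direction $x=y$.* Substitute (11) into the first term of (13). The two products $Y_1Y_2$ cancel, so the factor multiplying $Z$ is
$$O\big((S+W)(S^2+W)\big)=O\big(Hm(S^2+W)\big).$$
By (12) and $|Z|\le3H\Lambda$, the first term is $O(H^2\Lambda m)\|y\|^2$. By (10), the second term is $O(Hm)\|y\|^2$, and the third is $-(1+O(Hm))\|y\|^2$. Since $H^2\Lambda m\le2/C_0$, a large enough $C_0$ gives $\mathcal G_0(y;y)\le-\frac12\|y\|^2$.

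*Step 5: general directions.* By (11) and (12), both $\mathbb E^y[(1-e^{-\ell_i})^2]$ and $\mathbb E^y[W^2]$ are at most $C\|y\|^2$. Applying Cauchy–Schwarz to each term of (13), with (10) and (12), gives
$$|\mathcal G_0(y;x)|\le CH\Lambda\|y\|\|x\|\le K\|y\|\|x\|.$$
Finally,
$$\mathcal G_1(y;x)=\mathbb E^y\Big[(X_1^x-X_2^x)\sum_k\chi(s_k)\operatorname{Res}^\circ(s_k,a_k)\Big].$$
By (1), the sum of residuals has second moment at most $\delta^2$ under $\pi^\circ$. A change of measure and (12) give $|\mathcal G_1(y;x)|\le C\delta\|x\|$. ∎

## D Proofs of Theorems 3.3 and 3.4

In both proofs we construct a curve, then apply Theorem 4.4(b) and Lemma 2.1(b). The field $g_\beta$ is affine in $\beta$, with
$$\partial_\beta g_\beta(\theta)=\mathbb E_{\pi_\theta}\Big[u\sum_k\chi(s_k)\nabla\log\pi_\theta(a_k|s_k)\Big].$$
By (1) and Cauchy–Schwarz,
$$|\partial_\beta g_\beta|\le\sqrt HG.\tag{14}$$
We also use that a curve of speed at most $v_0$, on which $F\succeq\mu I$, is detectable with $B=\max\{1,v_0/\sqrt\mu\}$.

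**Proof of Theorem 3.3.** Let $g_\beta(\vartheta)=0$ with $\beta\le\bar\beta$. Then $\operatorname{err}=\operatorname{Res}$ at $\vartheta$. By Lemma 2.1(b), $\pi_\vartheta$ has the representation property with parameters $\delta$ and $\Psi_*$.

Take $\pi^\circ=\pi_\vartheta$, and split $g_\beta=g^0+g^1$ according to $\mathcal G_0+\mathcal G_1$. Lemma 4.2 with $y=0$ gives $g^0(\vartheta)=0$. Letting $\Delta\to0$ in Lemma 4.3 then gives
$$v^\top\nabla g^0(\vartheta)v\le-\mu|v|^2/8\qquad\text{for all }v.$$
The other part is
$$g^1(\theta)=\mathbb E_{\pi_\theta}\Big[\Big(\sum_k\chi(s_k)\operatorname{Res}^\circ(s_k,a_k)\Big)\sum_k\chi(s_k)\nabla\log\pi_\theta(a_k|s_k)\Big].$$
Differentiate it, using $|\nabla\log\pi|\le2G$, $\|\nabla^2\log\pi\|_{\rm op}\le2L+G^2$ and (1). This gives
$$\|\nabla g^1(\vartheta)\|_{\rm op}\le5H^2(G^2+L)\delta.$$
If $\delta\le\mu/(80H^2(G^2+L))$, it follows that $v^\top\nabla g_\beta(\vartheta)v\le-\mu|v|^2/16$. So at every stationary point, $\nabla g_\beta$ is invertible and its inverse has norm at most $16/\mu$.

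We have $g_0(\theta_0)=0$. The implicit function theorem gives a $C^1$ curve of stationary points starting at $\theta_0$. By (14), its speed is at most $16\sqrt HG/\mu$. The curve therefore has a limit at the end of any interval on which it is defined, and that limit is again stationary. Hence it extends to all of $[0,\bar\beta]$.

The result is a $(B,\delta,\Psi_*)$-curve with $B=\max\{1,16\sqrt HG\mu^{-3/2}\}$ and $|\operatorname{Res}|_\infty\le1$. All the thresholds in Theorem 4.4(b) are polynomial in the stated parameters. The last iterate has gap at most $(6H\Psi_*+1)/\bar\beta\le\epsilon$. ∎

**Proof of Theorem 3.4.** We first show that the $\beta$-equilibrium is unique. Let $\pi$ and $\pi'$ be two of them. Lemma 4.1 with $\pi^\circ=\pi$ gives
$$J_\beta(\pi_1',\pi_2)\le J_\beta(\pi)\le J_\beta(\pi_1,\pi_2').$$
Every infoset is reached with positive probability, so at least one of these inequalities is strict unless $\pi'=\pi$. Lemma 4.1 with $\pi^\circ=\pi'$ gives $J_\beta(\pi_1,\pi_2')\le J_\beta(\pi_1',\pi_2)$. Hence $\pi'=\pi$.

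Next we show continuity. At an equilibrium, $|d|=|\operatorname{Adv}|\le2(\bar\beta+H\Psi_*)$. So all action probabilities are bounded away from zero, uniformly in $\beta\le\bar\beta$. The residual is continuous in $(\beta,\pi)$, so uniqueness implies that the equilibrium is continuous in $\beta$. Since $F\succ0$, the linear map from $\theta$ to the logits modulo constants is injective. Thus $\vartheta$ is continuous and $\vartheta(0)=\theta_0$.

Finally, take $\beta'$ close enough to $\beta$ that Lemma 4.3 applies to $\Delta=\vartheta(\beta')-\vartheta(\beta)$. Here $G=1$ and $L=\delta=0$. By (2), $g_{\beta'}(\vartheta(\beta'))=0$. Lemma 4.3 and (14) give
$$\tfrac\mu8|\Delta|^2\le-\langle g_\beta(\vartheta(\beta')),\Delta\rangle\le\sqrt H\,|\beta'-\beta|\,|\Delta|.$$
This local bound holds at every $\beta$, so $\vartheta$ is Lipschitz with constant $8\sqrt H/\mu$. It is therefore a $(B,0,\Psi_*)$-curve with $B=\max\{1,8\sqrt H\mu^{-3/2}\}$. Theorem 4.4 and Lemma 2.1(b) complete the proof. ∎
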